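\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\tp}[1]{{}^t\!#1}
\newcommand{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Triangular subgroups of $Sp(2,\R)$]{Triangular subgroups of $Sp(2,\R)$:\\
a short proof of the algebraic classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

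\begin{abstract}
Alberti, Balletti, De~Mari and De~Vito determined the conjugacy classes of the
block triangular semidirect products $\Sigma\rtimes H\subset Sp(2,\R)$ with
$1\le\dim\Sigma\le2$. We give a short proof of their theorem. Apart from the
correspondence between connected Lie subgroups and Lie subalgebras, it uses only
elementary linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

Several continuous transforms of wavelet and shearlet type come from restricting
the metaplectic representation to a subgroup of the symplectic group
\cite{ADDM,CDNT}. In dimension two, a rich supply of such subgroups is the class
$\cE$ of semidirect products $\Sigma\rtimes H$, where $\Sigma$ is a space of
symmetric matrices and $H$ is a connected linear group that preserves it.
Conjugate subgroups give equivalent transforms, so one wants a list of conjugacy
classes. Alberti, Balletti, De~Mari and De~Vito \cite{ABDD} found this list in
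the range $1\le\dim\Sigma\le2$ that matters for reproducing formulae. The
analytic results of \cite{ADDM,BNP} build on it.

The proof in \cite{ABDD} has two stages. The first classifies the groups under
block diagonal conjugation. De~Mari, De~Vito and Vigogna \cite{DDV} later
rederived this stage by means of Lorentz geometry. The second and harder stage,
which \cite{DDV} does not treat, determines which other symplectic matrices can
carry one group of $\cE$ to another. It uses the Bruhat decomposition, a
description of the subgroups of a maximal parabolic subgroup by cocycles, and an
examination of sixteen families. Much larger classifications are also available:
Patera, Sharp, Winternitz and Zassenhaus \cite{PSWZ} list the closed connected
subgroups of the locally isomorphic group $O(3,2)$, and Douglas and Repka
\cite{DR} list the subalgebras of the complex symplectic Lie algebra of rank two.

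The proof given here avoids solving for the conjugating matrices. It sorts the
groups by the set $\fn$ of nilpotent matrices in their Lie algebra, which, unlike
$\Sigma$, is respected by every conjugation. Once two easily recognized groups are
set aside, the whole list fits in a table with seven rows, one for each $\fn$.
With one exception, settled by a signature, the rows are told apart by the
dimension of $\fn$ and by its matrices of rank one. Within a row, a conjugating
matrix normalizes $\fn$. It therefore preserves one or two explicit subspaces of
$\R^4$, and the remaining parameter can be read from eigenvalues. Neither the
Bruhat decomposition nor cocycles appear, and no separate uniqueness proof for
block diagonal conjugation is needed.

Some ingredients are borrowed. The reduction of $\Sigma$ by Sylvester's law and
orthogonality, and the conjugations by $\diag(1,-1)$ and $w_0$ below, come from
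\cite{ABDD}. Ranks of nilpotent elements, eigenvalues and the presence of
semisimple elements are familiar invariants of matrix Lie algebras, and are used
over $\C$ in \cite{DR}. Our contribution is the arrangement that lets these
invariants decide the present problem in a few lines. No result from the papers
above is assumed.

\section{Setting and main result}

Let $J=\smat{0&I\\-I&0}$, of size $2$ or $4$ according to the context, and let
$Sp(2,\R)$ be the group of real $4\times4$ matrices $g$ with $\tp{g}Jg=J$. For
$\sigma$ in the space $\Sym(2,\R)$ of real symmetric $2\times2$ matrices and
$h\in GL(2,\R)$, put
\[
g(\sigma,h)=\begin{bmatrix}h&0\\ \sigma h&\tp{h}^{-1}\end{bmatrix}\in Sp(2,\R),
\qquad
h^\dagger[\sigma]=\tp{h}^{-1}\sigma h^{-1}.
\]
The class $\cE$ consists of the groups
\[
\Sigma\rtimes H=\{g(\sigma,h):\sigma\in\Sigma,\ h\in H\},
\]
where $\Sigma\neq0$ is a subspace of $\Sym(2,\R)$ and $H\ne\{I\}$ is a connected
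Lie subgroup of $GL(2,\R)$ such that $h^\dagger[\Sigma]=\Sigma$ for all $h\in H$.

We keep the names and the labels of \cite{ABDD}. Thus
\[
\sigma_1=\smat{1&0\\0&1},\quad
\sigma_2=\smat{1&0\\0&-1},\quad
\sigma_3=\smat{1&0\\0&0},\quad
\sigma_4=\smat{0&0\\0&1},\quad
\sigma_5=\smat{0&1\\1&0},\quad
B=\smat{0&0\\1&0},
\]
and $\Sigma_i=\R\sigma_i$ for $i=1,2,3$. For the inner product $\tr(\sigma\tau)$
on $\Sym(2,\R)$, one has
\[
\Sigma_1^\perp=\spn\{\sigma_2,\sigma_5\},\qquad
\Sigma_2^\perp=\spn\{\sigma_1,\sigma_5\},\qquad
\Sigma_3^\perp=\spn\{\sigma_4,\sigma_5\}.
\]
Let $T\subset GL(2,\R)$ be the lower triangular group and $\ft$ its Lie algebra.
Put $C_1=J$, $C_2=\sigma_5$ and
\[
\fc_1=\spn\{I,C_1\},\qquad \fc_2=\spn\{I,C_2\},\qquad
\fc_3=\{\diag(a,b):a,b\in\R\}.
\]
The connected subgroups of $GL(2,\R)$ that we need are specified below by their
Lie algebras. Here $i=1,2$ and $\alpha,\gamma\in\R$.
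\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{ll@{\qquad\qquad}ll}
H^0(\sigma_i): & \fc_i
 & H^0(\sigma_3): & \ft=\fc_3\oplus\R B\\
H_\alpha(\sigma_i): & \R(I+\alpha C_i)
 & H_{\gamma,0}(\sigma_3): & \R\diag(\gamma,\gamma+1)\\
H_\infty(\sigma_i): & \R C_i
 & K_0(\sigma_3): & \fc_3\\
H_0(\sigma_3): & \R B
 & K_\infty(\sigma_3): & \R I\oplus\R B\\
H_1(\sigma_3): & \R(I+B)
 & L_\gamma(\sigma_3): & \R\diag(\gamma,\gamma+1)\oplus\R B
\end{array}
\]
Finally, $\tp{H}$ is the group of the transposes of the elements of $H$.

\begin{theorem}[{\cite[Theorem 2.1]{ABDD}}]\label{main}
The groups below belong to $\cE$. Every $\Sigma\rtimes H\in\cE$ with
$1\le\dim\Sigma\le2$ is conjugate in $Sp(2,\R)$ to exactly one of them, for
exactly one value of the parameter when there is one.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{ll@{\qquad}ll}
(2.1)&\Sigma_1\rtimes H_\alpha(\sigma_1),\ \alpha\in[0,\infty]
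 &(2.4)&\Sigma_3\rtimes H_1(\sigma_3)\\
(2.2)&\Sigma_2\rtimes H_\alpha(\sigma_2),\ \alpha\in[0,\infty]
 &(2.5)&\Sigma_3\rtimes H_{\gamma,0}(\sigma_3),\ \gamma\in[-1,0]\\
(2.3)&\Sigma_3\rtimes H_0(\sigma_3)&&\\[2mm]
(3.1)&\Sigma_1\rtimes H^0(\sigma_1)
 &(3.6)&\Sigma_1^\perp\rtimes H_\alpha(\sigma_1),\ \alpha\in[0,\infty]\\
(3.2)&\Sigma_2\rtimes H^0(\sigma_2)
 &(3.7)&\Sigma_2^\perp\rtimes H_\alpha(\sigma_2),\ \alpha\in[0,\infty]\\
(3.3)&\Sigma_3\rtimes K_0(\sigma_3)
 &(3.8)&\Sigma_3^\perp\rtimes\tp{H}_0(\sigma_3)\\
(3.4)&\Sigma_3\rtimes K_\infty(\sigma_3)
 &(3.9)&\Sigma_3^\perp\rtimes\tp{H}_1(\sigma_3)\\
(3.5)&\Sigma_3\rtimes L_\gamma(\sigma_3),\ \gamma\in\R&&\\[2mm]
(4.1)&\Sigma_3\rtimes H^0(\sigma_3)
 &(4.3)&\Sigma_2^\perp\rtimes H^0(\sigma_2)\\
(4.2)&\Sigma_1^\perp\rtimes H^0(\sigma_1)
 &(4.4)&\Sigma_3^\perp\rtimes\tp{L}_\gamma(\sigma_3),\ \gamma\in[-1,0]\\[2mm]
(5.1)&\Sigma_3^\perp\rtimes\tp{H}^0(\sigma_3)&&
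\end{array}
\]
\end{theorem}

The first digit of each label is the dimension of the group.

\section{Preliminary results}\label{prelim}

We use one standard fact from Lie theory \cite[Chapter~3]{Warner}. Each
subalgebra $\fg$ of $\mathfrak{gl}(n,\R)$ is the Lie algebra of a unique
connected Lie subgroup $G$, not necessarily closed. This subgroup is generated by
$\exp\fg$, and $\fg=\{X:\exp(\R X)\subseteq G\}$. In particular, a matrix
conjugates one connected Lie subgroup onto another if and only if it does the same
to their Lie algebras. From now on we work with Lie algebras.

The Lie algebra of $\Sigma\rtimes H$ is
\[
\Sigma\rtimes\fh=\{X(\sigma,A):\sigma\in\Sigma,\ A\in\fh\},
\qquad
X(\sigma,A)=\begin{bmatrix}A&0\\ \sigma&-\tp{A}\end{bmatrix},
\]
where $\fh$ is the Lie algebra of $H$. Since $H$ is connected, the invariance of
$\Sigma$ is equivalent to
\[
\fh\subseteq\fh(\Sigma):=
\{A:\tp{A}\sigma+\sigma A\in\Sigma\text{ for all }\sigma\in\Sigma\}.
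\]
Block diagonal conjugation preserves $\cE$ and is given by
\begin{equation}\label{block}
g(0,h)\,X(\sigma,A)\,g(0,h)^{-1}=X(h^\dagger[\sigma],hAh^{-1}).
\end{equation}
The adjoints of the maps $\sigma\mapsto h^\dagger[\sigma]$ and
$\sigma\mapsto\tp{A}\sigma+\sigma A$ on $\Sym(2,\R)$ are obtained by transposing
$h$ and $A$. Hence
\begin{equation}\label{dual}
(h^\dagger[\Sigma])^\perp=(\tp{h}^{-1})^\dagger[\Sigma^\perp],
\qquad
\fh(\Sigma^\perp)=\{\tp{A}:A\in\fh(\Sigma)\}.
\end{equation}

Let $e_1,\dots,e_4$ be the standard basis of $\R^4$ and $V=\spn\{e_3,e_4\}$. The
matrix $X(\sigma,A)$ acts as $-\tp{A}$ on $V$ and as $A$ on $\R^4/V$, so its
eigenvalues are those of $A$ together with their opposites. Therefore
$X(\sigma,A)$ is nilpotent if and only if $A$ is. Also, if $X(\sigma,A)$ is
semisimple, that is, diagonalizable over $\C$, then so is $A$.

\section{Classification of $\cE$}

We first normalize $\Sigma$ and $\fh$. We then arrange the list of
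Theorem~\ref{main} in a table and show that it is complete. Finally, we show that
its members are pairwise non-conjugate.

\subsection{Reduction to canonical form}

It is convenient to replace $\Sigma_3^\perp$ by
\[
\Pi=\sigma_5^\dagger[\Sigma_3^\perp]=\spn\{\sigma_3,\sigma_5\}.
\]
The matching operation on the second factor exchanges the diagonal entries:
\begin{equation}\label{swap}
\sigma_5\,\tp{A}\,\sigma_5^{-1}=\diag(b,a)+pB
\qquad\text{for }A=\diag(a,b)+pB .
\end{equation}
As spaces of quadratic forms in $(x_1,x_2)$, $\Sigma_3$ and $\Pi$ consist of the
forms divisible by $x_1^2$ and by $x_1$, respectively. Both are thus preserved by
the whole of $T$.

\begin{lemma}\label{sigma}
Every line or plane in $\Sym(2,\R)$ is mapped by some $h^\dagger$ onto one of
$\Sigma_1$, $\Sigma_2$, $\Sigma_3$, $\Sigma_1^\perp$, $\Sigma_2^\perp$, $\Pi$.
Moreover,
\[
\fh(\Sigma_i)=\fh(\Sigma_i^\perp)=\fc_i\quad(i=1,2),
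\qquad
\fh(\Sigma_3)=\fh(\Pi)=\ft.
\]
\end{lemma}

\begin{proof}
By Sylvester's law of inertia, every line can be mapped onto $\R\sigma$ with
$\sigma=\diag(1,\varepsilon)$ and $\varepsilon\in\{1,-1,0\}$. For
$A=\smat{a&u\\p&b}$, the matrix
\[
\tp{A}\sigma+\sigma A=
\begin{bmatrix}2a&u+\varepsilon p\\ u+\varepsilon p&2\varepsilon b\end{bmatrix}
\]
lies in $\R\sigma$ exactly when $u=-\varepsilon p$ and $\varepsilon(a-b)=0$. The
three values of $\varepsilon$ give $\fc_1$, $\fc_2$ and $\ft$. The assertions on
planes follow from \eqref{dual} and \eqref{swap}.
\end{proof}

\begin{lemma}\label{triangular}
Every nonzero subalgebra $\fh$ of $\ft$ is conjugate under $T$ to $\R(I+B)$, to
$\fd$ or to $\fd\oplus\R B$, where $\fd$ is a subspace of $\fc_3$.
\end{lemma}

\begin{proof}
If $B\in\fh$, then $\fh=(\fh\cap\fc_3)\oplus\R B$. Suppose that $B\notin\fh$.
Then $\fh$ is abelian, because $[\ft,\ft]=\R B$. If $\fh$ contains some
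$\diag(a,b)+pB$ with $a\ne b$, conjugation by $I+\frac{p}{b-a}B$ turns this
element into $\diag(a,b)$. All the other elements commute with it, so they become
diagonal too. Otherwise $\fh\subseteq\spn\{I,B\}$, whence $\fh=\R(I+cB)$ for some
$c$. If $c=0$, then $\fh\subseteq\fc_3$. If $c\neq0$, conjugation by $\diag(c,1)$
gives $\R(I+B)$.
\end{proof}

\subsection{Completeness of the list}

Conjugate the four items (3.8), (3.9), (4.4) and (5.1) by $g(0,\sigma_5)$, using
\eqref{block} and \eqref{swap}, and leave the other items unchanged. The Lie
algebras of (2.4) and (3.9) are then
\[
\Sigma_3\rtimes\R(I+B)\qquad\text{and}\qquad\Pi\rtimes\R(I+B).
\]
We call these two \emph{exceptional}. All the others appear in the following
table, where $\fd$ is a subspace of the indicated plane. The last two columns are
explained in Section~\ref{separation}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|ccc|cc}
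\text{row}&\text{Lie algebra}&\fd\subseteq
 &\fd=0&\dim\fd=1&\dim\fd=2&\dim\fn&r\\ \hline
\mathrm{I}  &\Sigma_1\rtimes\fd            &\fc_1&     &(2.1)      &(3.1)&1&0\\
\mathrm{II} &\Sigma_2\rtimes\fd            &\fc_2&     &(2.2)      &(3.2)&1&0\\
\mathrm{III}&\Sigma_1^\perp\rtimes\fd      &\fc_1&     &(3.6)      &(4.2)&2&0\\
\mathrm{IV} &\Sigma_2^\perp\rtimes\fd      &\fc_2&     &(3.7)      &(4.3)&2&2\\
\hline
\mathrm{V}  &\Sigma_3\rtimes\fd            &\fc_3&     &(2.5)      &(3.3)&1&1\\
\mathrm{VI} &\Sigma_3\rtimes(\fd\oplus\R B)&\fc_3&(2.3)&(3.4),(3.5)&(4.1)&2&1\\
\mathrm{VII}&\Pi\rtimes(\fd\oplus\R B)     &\fc_3&(3.8)&(4.4)      &(5.1)&3&1
\end{array}
\]
The empty cells would have $\fh=0$, which is excluded from $\cE$. In the column
$\dim\fd=1$, the ranges of the parameters in Theorem~\ref{main} select the
following lines $\fd$, each exactly once:
\begin{itemize}
\item in rows I--IV, the lines $\R(I+\alpha C_i)$ with $0\le\alpha<\infty$, and
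$\R C_i$;
\item in rows V and VII, the lines $\R\diag(a,b)$ with $ab\le0$;
\item in row VI, all the lines of $\fc_3$.
\end{itemize}
Indeed, every line of $\fc_3$ other than $\R I$ has a unique generator
$\diag(\gamma,\gamma+1)$, and $\gamma(\gamma+1)\le0$ means $\gamma\in[-1,0]$.
When we speak of an \emph{entry} of the table, these restrictions on $\fd$ are
understood.

\begin{prop}\label{complete}
The Lie algebra of every $\Sigma\rtimes H\in\cE$ with $1\le\dim\Sigma\le2$ is
conjugate under $Sp(2,\R)$ to an exceptional algebra or to an entry of the table.
\end{prop}

\begin{proof}
By \eqref{block}, we may take $\Sigma$ to be one of the six spaces in
Lemma~\ref{sigma}.

Let $\Sigma$ be $\Sigma_i$ or $\Sigma_i^\perp$ with $i=1,2$. Then $\fh$ is
$\fc_i$, $\R C_i$ or $\R(I+\alpha C_i)$ with $\alpha\in\R$. The matrix
$h=\diag(1,-1)$ preserves $\Sigma$ and conjugates $C_i$ to $-C_i$, so we can make
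$\alpha\ge0$. This gives rows I--IV.

Let $\Sigma$ be $\Sigma_3$ or $\Pi$. Since $T$ preserves $\Sigma$, we may take
$\fh$ as in Lemma~\ref{triangular}. If $\fh=\R(I+B)$, the algebra is exceptional.
Otherwise it is $\Pi\rtimes\fd$, or it has the shape of row V, VI or VII, with
$\fd\subseteq\fc_3$ still unrestricted. Write the elements of $\Pi\rtimes\ft$ as
\begin{equation}\label{Y}
Y(a,b,p,q,z)=X\bigl(z\sigma_3+q\sigma_5,\ \diag(a,b)+pB\bigr)=
\begin{bmatrix}a&0&0&0\\ p&b&0&0\\ z&q&-a&-p\\ q&0&0&-b\end{bmatrix}.
\end{equation}
Let $w_0$ be the symplectic matrix that fixes $e_1$ and $e_3$ and satisfies
$w_0e_2=e_4$, $w_0e_4=-e_2$. Then
\[
w_0\,Y(a,b,p,q,z)\,w_0^{-1}=Y(a,-b,-q,p,z).
\]
So $w_0$ carries $\Pi\rtimes\fd$ (where $p=0$) into row VI (where $q=0$). It also
preserves the shapes of rows V and VII while changing the sign of $b$. When $\fd$
is a line in one of these two rows, we can therefore make $ab\le0$.
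\end{proof}

\subsection{Uniqueness modulo $Sp(2,\R)$}\label{separation}

Let $\fg$ be an entry of the table and let $\fn$ be the set of its nilpotent
elements. The matrices in $\fc_1$, $\fc_2$ and $\fc_3$ are normal, hence
semisimple, and $\diag(a,b)+pB$ is nilpotent exactly when $a=b=0$. By the last
paragraph of Section~\ref{prelim}, $\fn$ is obtained by putting $\fd=0$ in the
formula for $\fg$. Thus $\fn$ depends only on the row, and
\begin{equation}\label{split}
\fg=X(0,\fd)\oplus\fn ,
\end{equation}
where $X(0,\fd)$ consists of semisimple matrices.

\begin{lemma}\label{exceptional}
The two exceptional algebras are conjugate neither to each other nor to an entry
of the table.
\end{lemma}

\begin{proof}
Their dimensions differ. Each contains the non-nilpotent matrix $X(0,I+B)$.
Neither contains a nonzero semisimple matrix: if $X(\sigma,c(I+B))$ is
semisimple, then so is $c(I+B)$, hence $c=0$, and the matrix is also nilpotent.
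By \eqref{split}, an entry of the table that contains a non-nilpotent matrix does
contain a nonzero semisimple one.
\end{proof}

\begin{lemma}\label{rows}
Conjugate entries of the table lie in the same row and the same column.
\end{lemma}

\begin{proof}
Let $r$ be the number of lines in $\fn$ spanned by a matrix of rank one. Both
$\dim\fn$ and $r$ are invariant under conjugation. We check the values of $r$
given in the table.

In rows I--IV, the elements of $\fn$ are the matrices $X(\sigma,0)$ with
$\sigma\in\Sigma$, and $X(\sigma,0)$ has the same rank as $\sigma$. Now
$\sigma_1$ and $\sigma_2$ are invertible, while
\[
\det(u\sigma_2+v\sigma_5)=-u^2-v^2,\qquad \det(u\sigma_1+v\sigma_5)=u^2-v^2 .
\]
So $r=0,0,0,2$ in these rows. In rows V--VII, the elements of $\fn$ have the form
$Y(0,0,p,q,z)$. This matrix has $-p^2$ and $-q^2$ among its $2\times2$ minors. So
$r=1$, the only line being $\R X(\sigma_3,0)$.

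The pair $(\dim\fn,r)$ separates all the rows except I and II. For these two,
consider the quadratic form $\xi\mapsto\tp{\xi}JN\xi$ on $\R^4$, where
$0\ne N\in\fn$. Replacing $N$ by $gNg^{-1}$, with $g$ symplectic, composes this
form with $g^{-1}$. Since $JX(\sigma,0)=\smat{\sigma&0\\0&0}$, the form is
semidefinite in row I and indefinite in row II.

Finally, the column is determined by $\dim\fd=\dim\fg-\dim\fn$.
\end{proof}

\begin{lemma}\label{parameter}
Conjugate entries in the same row and the same column are equal.
\end{lemma}

\begin{proof}
Only the column $\dim\fd=1$ needs an argument. Let $g\fg g^{-1}=\fg'$, where
$\fg$ and $\fg'$ correspond to the lines $\fd$ and $\fd'$. The two algebras have
the same $\fn$, so $g\fn g^{-1}=\fn$. In particular, $g$ preserves the common
kernel $W\subseteq\R^4$ of the elements of $\fn$. Choose a generator $D$ of
$\fd$. By \eqref{split},
\begin{equation}\label{compare}
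g\,X(0,D)\,g^{-1}=X(0,D')+N,\qquad D'\in\fd',\quad N\in\fn .
\end{equation}
The left-hand side is not nilpotent, so $D'$ generates $\fd'$.

\smallskip
\emph{Rows I--IV.} Here $\Sigma$ contains an invertible matrix, so $W=V$. Reading
\eqref{compare} on $\R^4/V$, we see that $D$ and $D'$ are similar. The line
$\R C_i$ is recognized by $\tr D=0$. On the line $\R(I+\alpha C_i)$ we have
\[
\frac{4\det D}{(\tr D)^2}=1+\alpha^2\det C_i ,
\]
which determines $\alpha\ge0$. Hence $\fd=\fd'$.

\smallskip
\emph{Rows V--VII.} Write $D=\diag(a,b)$ and $D'=\diag(a',b')$. The rank one
elements of $\fn$ are the nonzero multiples of $X(\sigma_3,0)$, so $g$ preserves
their range $\R e_3$. By \eqref{Y}, the two sides of \eqref{compare} act on this
line as $-a$ and $-a'$. Thus $a'=a$. Their eigenvalues on $\R^4$ are
$\pm a,\pm b$ and $\pm a',\pm b'$, with multiplicity, so $b'=\pm b$.

In rows V and VII we have $ab\le0$ and $ab'\le0$. Hence $b'=b$ or $a=0$, and
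either way $\fd=\fd'$. In row VI, \eqref{Y} gives $W=\spn\{e_2,e_3\}$. The two
sides of \eqref{compare} have traces $b-a$ and $b'-a$ on $W$, so $b'=b$ and again
$\fd=\fd'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The exceptional algebras and the entries of the table all have the form
$\Sigma\rtimes\fh$ with $\fh$ a nonzero subalgebra of $\fh(\Sigma)$, by
Lemma~\ref{sigma}. Since conjugation by $g(0,\sigma_5)$ preserves $\cE$, the
listed groups belong to $\cE$. By Proposition~\ref{complete}, every group of
$\cE$ with $1\le\dim\Sigma\le2$ is conjugate to a listed group. By
Lemmas~\ref{exceptional}, \ref{rows} and~\ref{parameter}, that group and its
parameter are unique.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABDD}
G.~S. Alberti, L.~Balletti, F.~De~Mari, and E.~De~Vito,
\emph{Reproducing subgroups of $Sp(2,\R)$. Part I: algebraic classification},
J. Fourier Anal. Appl. \textbf{19} (2013), no.~4, 651--682; arXiv:1109.6789.

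\bibitem{ADDM}
G.~S. Alberti, F.~De~Mari, E.~De~Vito, and L.~Mantovani,
\emph{Reproducing subgroups of $Sp(2,\R)$. Part II: admissible vectors},
arXiv:1212.2743.

\bibitem{BNP}
R.~Boyer, K.~Nowak, and M.~Pap,
\emph{Unitary equivalence of lowest dimensional reproducing formulae of type
$\cE_2\subset Sp(2,\R)$}, arXiv:1811.04995.

\bibitem{CDNT}
E.~Cordero, F.~De~Mari, K.~Nowak, and A.~Tabacco,
\emph{Analytic features of reproducing groups for the metaplectic
representation}, J. Fourier Anal. Appl. \textbf{12} (2006), no.~2, 157--180.

\bibitem{DDV}
F.~De~Mari, E.~De~Vito, and S.~Vigogna,
\emph{Geometric classification of semidirect products in the maximal parabolic
subgroup of $Sp(2,\R)$}, Anal. Appl. \textbf{15} (2017), no.~2, 241--259;
arXiv:1402.5833.

\bibitem{DR}
A.~Douglas and J.~Repka,
\emph{The subalgebras of the rank two symplectic Lie algebra}, arXiv:1704.00241.

\bibitem{PSWZ}
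J.~Patera, R.~T. Sharp, P.~Winternitz, and H.~Zassenhaus,
\emph{Continuous subgroups of the fundamental groups of physics. III. The
de~Sitter groups}, J. Math. Phys. \textbf{18} (1977), 2259--2288.

\bibitem{Warner}
F.~W. Warner,
\emph{Foundations of differentiable manifolds and Lie groups},
Graduate Texts in Mathematics, vol.~94, Springer-Verlag, New York, 1983.

\end{thebibliography}

\end{document}
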